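\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem*{trans}{Transference theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[On pseudo-real Riemann surfaces and shifted primes]{On the largest automorphism group \\ of a pseudo-real Riemann surface of odd genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bujalance, Cirre and Conder showed that in each odd genus $g\geqslant 3$ some pseudo-real Riemann surface has at least $4g-4$ automorphisms, and left open whether this bound is sharp infinitely often. We prove that it is. The problem turns out to be equivalent to the existence of infinitely many primes $p$ such that $p+1$ has no prime factor congruent to $1$ modulo $4$. Using a recent transference theorem for dilation graphs, we construct shifted primes whose prime factors, apart from a fixed factor, lie in any prescribed reduced residue class.
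\end{abstract}
\maketitle

\section{Introduction and statement of the results}

How symmetric a compact Riemann surface of genus $g\geqslant 2$ can be is a question that goes back to Hurwitz, who bounded the number of conformal automorphisms by $84g-84$. In the opposite direction, Accola \cite{Ac} and Maclachlan \cite{Mac} found a surface with $8g+8$ automorphisms in every genus, and proved that in infinitely many genera no surface has more. For arithmetic surfaces the corresponding sharp lower bound is $4g-4$, by a theorem of Belolipetsky and Jones \cite{BJ2}.

A compact Riemann surface is called {\it pseudo-real} if it has anticonformal automorphisms, but none of order two. These surfaces are the complex curves which are isomorphic to their conjugates but cannot be defined over $\mathbb{R}$. The first examples are due to Earle \cite{Ea} and Shimura \cite{Sh}. Let $M(g)$ be the largest order of a group of conformal and anticonformal automorphisms of a pseudo-real surface of genus $g$. Bujalance, Conder and Costa \cite{BCo} proved that such surfaces exist for all $g \geqslant 2$, and that $M(g)\leqslant 12g-12$.

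The problem of Accola and Maclachlan for pseudo-real surfaces was taken up by Bujalance, Cirre and Conder \cite{BCC}. They computed $M(g)$ for $g\leqslant 128$, and proved that $M(g)\geqslant 2g$ for even $g$ and that
\begin{equation}\label{lower}
M(g)\geqslant 4g-4 \quad\text{for every odd } g\geqslant 3.
\end{equation}
They also showed that \eqref{lower} is an equality for a large set of genera, leaving open whether there are infinitely many. Our main result settles this question.

\begin{theo}\label{t1}
The equality $M(g)=4g-4$ holds for infinitely many odd $g$. The number of such $g\leqslant X$ is $X^{1-o(1)}$.
\end{theo}

We do not consider the bound for even genus. The geometric half of the proof is the following formula, whose last line overlaps with the sharpness result of \cite{BCC}.

\begin{theo}\label{t2}
Let $g=2p+1$, where $p\geqslant 29$ is prime. Then
$$M(g)=\begin{cases}
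8g-8 & \text{if } p\equiv 1 \bmod 8,\\
4g+4 & \text{if } p\not\equiv 1 \bmod 8 \text{ and some prime } q\equiv 1 \bmod 4 \text{ divides } p+1,\\
4g-4 & \text{otherwise.}
\end{cases}$$
\end{theo}

We therefore need primes $p$ for which all odd prime factors of $p+1$ are congruent to $3$ modulo $4$. No other choice of genera avoids this, as we show in Section \ref{s7}. For the class $1$ modulo $4$, problems of this kind yield to the half-dimensional sieve; see Iwaniec \cite{Iw}. The class $3$ modulo $4$ meets the parity obstruction, because the residue modulo $4$ of a product of such primes determines the parity of the number of factors. The arithmetic half of the proof treats every residue class and every shift.

\begin{theo}\label{t3}
Let $a\neq 0$, $b$, $c\geqslant 1$ and $r\geqslant 2$ be integers, with $r$ even and
$$(a,c)=(b,r)=(a+c,r)=1.$$
Then there are $X^{1-o(1)}$ primes $p\leqslant X$ of the form $p=cu+a$, where $u$ is a product of distinct primes congruent to $b$ modulo $r$.
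\end{theo}

The parity obstruction for shifted primes was recently overcome by OpenAI \cite{O1,O2,O3}, with a method that develops the divisibility graphs of Helfgott and Radziwi\l\l\ \cite{HR} and of Pilatte \cite{Pi}. Those papers produce primes $p$ with $p-1$ smooth or with $\mu(p-1)=1$, and find the distribution of the large prime factors of $p-1$. For other shifts, and for multiplicative functions at shifted primes, see \cite{LZ,LWW,TP}. The correlation theorem of \cite{O3} and the Type II estimate of \cite{O2} do not give Theorem \ref{t3}. They use auxiliary prime factors which range over {\it all} the primes of certain intervals, and so cannot be confined to a residue class. We remove this restriction by means of Lemma \ref{kernel}, which holds for arbitrary sets of auxiliary primes.

Theorem \ref{t2} is independent of these developments. Theorems \ref{t1} and \ref{t3} depend on one of them, the transference theorem of the preprint \cite{O1}, which we state in Subsection \ref{graphs} and do not reprove. The overall plan of Sections \ref{s5} and \ref{s6} is also that of \cite{O1,O3}: comparison operators, a shifted correlation, geometric bands of primes and a determinant identity. All these steps are proved here in the form we need.

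The contents are arranged in the following way.
\begin{enumerate}
\item Section \ref{s2} collects the background on NEC groups, classical estimates and dilation graphs.
\item Section \ref{s3} constructs pseudo-real surfaces with more than $4g-4$ automorphisms, and Section \ref{s4} proves Theorem \ref{t2}.
\item Section \ref{s5} proves a correlation estimate, from which Theorems \ref{t3} and \ref{t1} are deduced in Section \ref{s6}.
\item Section \ref{s7} deals with the remaining odd genera.
\end{enumerate}

\section{Preliminaries}\label{s2}

\subsection{NEC groups and pseudo-real surfaces}
We refer to \cite{BEGG} for non-Euclidean crystallographic (NEC) groups. Let $S=\mathbb{H}/\Gamma$ be pseudo-real of genus $g\geqslant 2$. Let $G=\Delta/\Gamma$ be its full automorphism group and $G^+$ the subgroup of conformal elements. The NEC group $\Delta$ contains no reflections, so its signature is $(\gamma;-;[m_1,\dots,m_r])$ with $\gamma\geqslant 1$, and
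\begin{equation}\label{RH}
2g-2=|G|\Big(\gamma-2+\sum_{i=1}^r\big(1-\tfrac1{m_i}\big)\Big).
\end{equation}
For the signature $(1;-;[k,l])$ we have
$$\Delta=\langle \tilde d,\tilde x : \tilde x^k=(\tilde d^{\,2}\tilde x)^l=1\rangle,$$
where $\tilde d$ is a glide reflection and $\tilde x$ is elliptic.

Accordingly, a {\it $(k,l)$-group} will be a finite group $G=\langle d,x\rangle$ with a subgroup $G^+$ of index two such that
\begin{enumerate}
\item $x\in G^+$ and $d\notin G^+$,
\item $x$ and $y=d^2x$ have orders $k$ and $l$, and
\item all involutions of $G$ lie in $G^+$.
\end{enumerate}
The last property passes to quotients by normal subgroups of odd order.

A group generated by $d$ and $x$ is {\it symmetric} if some automorphism inverts both generators. Abelian and dihedral groups are symmetric with respect to every generating pair. If $G/N_1$ and $G/N_2$ are symmetric and $N_1\cap N_2=1$, then $G$ is symmetric. The next criterion is essentially known; compare \cite{BCo}.

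\begin{lemm}\label{crit}
Let $l\geqslant 3$ and let $G$ be a $(2,l)$-group. If $G$ is symmetric, then no surface with the corresponding action is pseudo-real. Otherwise, $G$ is the full automorphism group of a pseudo-real surface of genus $1+|G|(\frac14-\frac1{2l})$.
\end{lemm}

\begin{proof}
Let $\Gamma$ be the kernel of $\Delta\to G$. Let $\sigma$ be the reflection in the geodesic through the fixed point of $\tilde x$ perpendicular to the axis of $\tilde d$. It conjugates $\tilde d$ and $\tilde x$ to their inverses. Thus $\sigma$ normalizes $\Delta$, and it normalizes $\Gamma$ exactly when $G$ is symmetric. In that case it induces an anticonformal involution of $\mathbb{H}/\Gamma$.

The Teichm\"uller space of $\Delta$ has real dimension one, while triangle groups have only countably many subgroups of finite index up to conjugacy. So we can choose $\Delta$ such that its Fuchsian subgroup $\Delta^+$ lies in no triangle group. The coarea of $\Delta^+$ is $2\pi(1-2/l)$. A cocompact Fuchsian group which is not a triangle group and has an element of order $l$ has coarea at least half of this. Hence every NEC group properly containing $\Delta$ does so with index two, and therefore equals the normalizer $\langle\Delta,\sigma\rangle$ of $\Delta$. If $G$ is not symmetric, the normalizer of $\Gamma$ is consequently $\Delta$. The genus is given by \eqref{RH}.
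\end{proof}

\subsection{Classical estimates}
Let $X\to\infty$ and put
$$L=\log X,\qquad T=\log L,\qquad W=\exp(\sqrt L),\qquad \e(\theta)=e^{2\pi i\theta}.$$
We write $n\sim N$ for $N\leqslant n<2N$. An integer is {\it smooth} if all its prime factors are at most $W$, and {\it rough} if none is. Let $\mu_W$ be the restriction of the M\"obius function to rough integers. Unless otherwise stated, $A$ and $C$ are arbitrary fixed positive numbers. Besides the Siegel--Walfisz theorem, the large sieve and Gallagher's lemma, we use the following standard facts; see \cite{IK,Mo}.

\smallskip
(E1) By Rankin's bound, the sum of $1/d$ over smooth $d>X^{0.01}$ is $O(L^{-A})$.

\smallskip
(E2) Let $X^{0.02}\leqslant M\leqslant X$, and let $\mathcal A\subset[M,2M)$ be an arithmetic progression of difference at most $L^C$. Then
$$\sum_{m\in\mathcal A}\mu_W(m)m^{-1+it}\ll L^{-A}\qquad(|t|\leqslant X^4).$$
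Indeed, the Vinogradov--Korobov zero-free region and Siegel's theorem give $\sum_{m\leqslant Y}\mu(m)\chi(m)m^{it}\ll YL^{-A}$ for $X^{0.01}\leqslant Y\leqslant 2X$ and characters $\chi$ of modulus at most $L^C$. Now write $\mu_W=\mu*1_{\rm smooth}$, and apply (E1), orthogonality and partial summation.

\smallskip
(E3) Let $1\leqslant Q\leqslant Y,Y'\leqslant X$. Call $\theta$ {\it major} if it is within $Q/(YY')$ of a fraction with denominator at most $Q$. For all other $\theta$, Dirichlet's approximation theorem and Vinogradov's bilinear estimate give
$$\sum_{n\sim Y}\sum_{n'\sim Y'}a_nb_{n'}\e(\theta nn')\ll L\,(YY'/Q)^{1/2}\|a\|_2\|b\|_2 .$$

(E4) For $Y\geqslant1$ we have $\int_{-Y}^{Y}|\sum_{n\leqslant N}a_nn^{it}|^2dt\ll (Y+N)\|a\|_2^2$. With an extra factor $\log 2N$, the same holds for the sum over a $1$-separated subset of $[-Y,Y]$.

\smallskip
(E5) If $X^{0.01}\leqslant N\leqslant X^2$, and $\mathcal T\subset[-X^4,X^4]$ is $1$-separated with $X^{o(1)}$ elements, then
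$$\sum_{t\in\mathcal T}\Big|\sum_{n\sim N}a_nn^{it}\Big|^2\ll NL\|a\|_2^2 .$$
This is the Hal\'asz--Montgomery inequality combined with van der Corput's bound $\sum_{n\sim N}n^{it}\ll N/(1+|t|)+N^{1-\epsilon}$, which holds for $|t|\leqslant 2X^4$ with an absolute $\epsilon>0$.

\subsection{Dilation graphs}\label{graphs}
Fix $c_0>0$. For each large $X$ let $\mathcal P_i$, $i\in\mathcal S\sqcup\mathcal B$, be pairwise disjoint sets of primes, called {\it packets}, such that
$$c_0T\leqslant|\mathcal S|,|\mathcal B|\leqslant T,\qquad 1\leqslant V_i:=\sum_{p\in\mathcal P_i}\frac1p\leqslant 2.$$
The {\it small} packets ($i\in\mathcal S$) lie in $[\exp(L^{0.1}),\exp(L^{0.2})]$, and the {\it big} ones ($i\in\mathcal B$) lie in $[\exp(L^{0.3}),\exp(L^{0.4})]$. They are otherwise arbitrary. Their elements are called {\it labels}. Put $s=|\mathcal S|+|\mathcal B|$, and give $\mathcal P_i$ the probability measure $\nu_i(p)=1/(pV_i)$.

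Fix an integer $J$. A {\it list} $\mathbf p$ assigns a label in $\mathcal P_i$ to each {\it slot} $(i,j)$ with $1\leqslant j\leqslant J+1$. The slots $(i,J+1)$ are the {\it last} ones. {\it Symmetrization} means averaging over the permutations of the slots within each packet.

A {\it pattern} consists of a set $\mathcal C$ of non-last slots of big packets and a complex coefficient $K(\mathbf p,\mathbf p',\mathbf q)$. Here $\mathbf q$ is a tuple of {\it free} labels indexed by $\mathcal C$, and $K$ depends on the lists $\mathbf p,\mathbf p'$ only through their big labels. The non-last slots outside $\mathcal C$ are {\it shared}: the two lists are required to agree there. Let $t_i$ be the number of unshared slots of the packet $i$. Let $D$ be the product of the shared and the free labels, and $D_{\mathcal B}$ the product of the big ones among them. A finite family of patterns defines two operators.

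\smallskip
{\it The ideal operator} $\mathbf T_\theta$, for $\theta\in\mathbb R$, acts on the $L^2$ space of lists of big labels, repetitions allowed, with the product of the measures $\nu_i$. It is obtained by summing
$$f\mapsto \E\big[K\,\e(\theta D_{\mathcal B})f(\mathbf p')\big]$$
over the patterns and symmetrizing on both sides. The expectation is over the free labels and the unshared entries of $\mathbf p'$, which are independent with laws $\nu_i$.

\smallskip
{\it The physical operator} $\mathbf A$ depends on an integer $k\neq0$. A {\it state} is a pair $(n,\mathbf p)$, where $n\in\mathbb Z$ and $\mathbf p$ is a list of distinct labels dividing $n$. Each state has mass $\prod_iV_i^{-J-1}$. Let $\omega'(n)$ be the number of labels dividing $n$, minus $(J+1)s$. Then $\mathbf A$ is the bounded operator on the $L^2$ space of states obtained by summing
$$f\mapsto \prod_iV_i^{-t_i}\;\E_{\mathbf q}\sum_{\mathbf p'}K\,2^{-(\omega'(n)+\omega'(n+kD))/2}f(n+kD,\mathbf p')$$
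over the patterns and symmetrizing on both sides. The inner sum is over the lists $\mathbf p'$ which agree with $\mathbf p$ in the shared slots and make $(n+kD,\mathbf p')$ a state. Terms in which a free label occurs in $\mathbf p$ or $\mathbf p'$ are omitted.

\smallskip
Let $\mathbf 1_n$ be the indicator function of the states over $n$, and put $R=\lceil L^{0.52}\rceil$. The following is the case $\ell=1$, $q=1/2$, $\zeta=0$ of the local transference theorem \cite[Theorem 3.5]{O1}.

\begin{trans}
For every $E>0$ there is $E'>0$, depending only on $E$ and $c_0$, with the following property. Fix $m_0$, $C_1$ and $C$, and then fix $J$ sufficiently large. Suppose that each set $\mathcal C$ has at most $m_0$ slots in each packet, and that
$$\sum_{\rm patterns}\sup|K|\leqslant L^{C_1},\qquad \sup_{\theta}\|\mathbf T_\theta\|\leqslant L^{-E'},\qquad 0<|k|\leqslant L^C.$$
Then, for $X$ large and $X^{0.01}\leqslant Z\leqslant X^{100}$, the average of $\langle \mathbf 1_n,(\mathbf A\mathbf A^*)^R\mathbf 1_n\rangle$ over $n\sim Z$ is at most $L^{-2ER}$.
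\end{trans}

\subsection*{\it Notation}
In the group-theoretic sections, $C_n$ is the cyclic group of order $n$. The divisor function is $\tau$, and $*$ denotes Dirichlet convolution. Inner products are antilinear in the first variable.

\section{Existence of surfaces with more than $4g-4$ automorphisms}\label{s3}

\begin{prop}\label{exist}
Let $g=2n+1$.
\begin{enumerate}
\item If $n$ is a prime congruent to $1$ modulo $8$, then $M(g)\geqslant 8g-8$.
\item If $n+1$ has a prime factor congruent to $1$ modulo $4$, then $M(g)\geqslant 4g+4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q$ be a power of an odd prime $q_0$ and let $h$ be a multiple of $4$. Let $\rho$ satisfy $\rho^h\equiv1 \bmod q$ and $\rho^2\not\equiv 1\bmod q_0$. Consider
\begin{equation}\label{group}
G=\langle a,d,z: a^q=d^h=z^2=[d,z]=1,\ dad^{-1}=a^{\rho},\ zaz=a^{-1}\rangle=C_q\rtimes(C_h\times C_2).
\end{equation}
Put $x=az$ and $G^+=\langle a,d^2,z\rangle$. The involution $x$ and the element $d$ generate $G$, since $dxd^{-1}x^{-1}=a^{\rho-1}$. Every element outside $G^+$ has order divisible by $4$. The group is not symmetric, because $d$ and $d^{-1}$ act by different powers on the characteristic subgroup $G'=\langle a\rangle$.

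For (1), take $q=n$, $h=8$ and $\rho$ of order $8$. Then $y=d^2x$ acts non-trivially on $\langle a\rangle$ and centralizes $y^4\in\langle a\rangle$. So $y$ has order $4$, and $|G|=16n$.

For (2), write $l=2n+2=ql'$, where $q_0\equiv1\bmod 4$ and $q_0\nmid l'$. Take $h=2l'$ and $\rho^2\equiv-1\bmod q$. Then $d^2z$ centralizes $a$ and has order $l'$. So $y=a^{-1}d^2z$ has order $l$, and $|G|=4l$.

In both cases Lemma \ref{crit} gives a pseudo-real surface of genus $2n+1$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

Let $G$ be the full automorphism group of a pseudo-real surface of genus $2p+1$, and assume that $|G|>8p$. We list the signatures and then apply Sylow theory, as is done for conformal actions in genus $p+1$ in \cite{BJ1,RC}.

The bracket in \eqref{RH} is less than $1/2$. So the signature is $(1;-;[k,l])$, where $k=2$ and $l\geqslant3$, or $k=3$ and $3\leqslant l\leqslant5$. The pairs $(3,4)$ and $(3,5)$ would give the non-integral orders $48p/5$ and $60p/7$. If $k=2$, then $|G^+|=4pl/(l-2)$ is divisible by $l$, so $l-2$ divides $4p$. The possibilities are therefore:
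$$\begin{array}{c|ccccccc}
(k,l)&(3,3)&(2,6)&(2,4p+2)&(2,3)&(2,p+2)&(2,2p+2)&(2,4)\\ \hline
|G|&12p&12p&8p+4&24p&8p+16&8p+8&16p
\end{array}$$
As $p\geqslant29$, a Sylow $p$-subgroup of $G$ is normal.

\medskip
{\bf Claim 1.} The first five possibilities do not occur.

\smallskip
In the first three, $|G^+|$ is twice an odd number, so the elements of odd order form a subgroup of index two in $G^+$. Since $k\equiv l\bmod2$, this subgroup contains $d^2=yx^{-1}$. An odd power of $d$ is then an involution outside $G^+$, which is impossible.

In the next two cases we have a $(2,l)$-group of order $8l$ with $l$ odd, after factoring out $C_p$ if $l=3$. Call it $G$ again. The group $G^+$ permutes the four cosets of $\langle y\rangle$ with stabilizers of odd order. It therefore induces either a group of order $4$ or $A_4$.

In the former case $\langle y\rangle$ is a normal Hall subgroup of $G^+$, hence normal in $G$. The quotient has order $8$, yet it is generated by $d$ and satisfies $d^4=1$, a contradiction. In the latter case the kernel $N$ is the largest normal subgroup of odd order of $G^+$, and $G/N$ contains $A_4$ with index two. Thus $G/N$ is $S_4$ or $A_4\times C_2$, and both have involutions outside $A_4$.

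\medskip
{\bf Claim 2.} If $l\geqslant4$ is a power of two, then every $(2,l)$-group $P$ of order $4l$ is symmetric.

\smallskip
The subgroup $\langle y\rangle$ has index two in $P^+$. The element $z=y^{l/2}$ is the only involution in the Frattini subgroup of $P^+$, so it is central in $P$. If $x=z$, then $P$ is abelian. Otherwise $P^+=\langle y\rangle\rtimes\langle x\rangle$, with $xyx=y^e$ and $e\in\{\pm1,\pm1+l/2\}$.

If $e\equiv-1\bmod4$, then $P^+$ is dihedral or semidihedral, and $\langle y\rangle$ is characteristic in it. As $d^2=yx$, the exponent $e$ must be a square modulo $l$, which is false.

Hence $e\equiv1\bmod4$, and the involutions of $P^+$ are $z$, $x$ and $xz$. It follows that $dxd^{-1}\in\{x,xz\}$, that $d^2$ commutes with $x$, and that $z=d^l$. Therefore $P=\langle d\rangle\rtimes\langle x\rangle$, and $d\mapsto d^{-1}$, $x\mapsto x$ defines an automorphism.

\medskip
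{\bf Claim 3.} If $l=2p+2$, then $p+1$ has a prime factor congruent to $1$ modulo $4$.

\smallskip
Here $\langle y\rangle$ has index two in $G^+$, so its odd part $O$ is normal in $G$. By Claim 2, $G/O$ is symmetric. Suppose that there is no such prime factor. Then $\mathrm{Aut}(O)$ has no element of order $4$. Since $y$ centralizes $O$, the elements $d^2$ and $x$ induce the same automorphism of $O$, and so both act trivially.

Hence $G^+$ centralizes $O$, and $G^+=O\times N$, where $N$ is a $2$-group which is normal in $G$ and contains $x$. The quotient $G/N$ is cyclic. So $G$ is symmetric, contrary to Lemma \ref{crit}.

\medskip
{\bf Claim 4.} If $l=4$, then $p\equiv1\bmod8$.

\smallskip
Here $G=C_p\rtimes P$, and $G/C_p$ is symmetric by Claim 2. Let $N$ be the kernel of the action of $P$ on $C_p$, so that $G/N=C_p\rtimes C_j$ with $j$ dividing $(16,p-1)$. If $j\leqslant2$, then $G/N$ is cyclic or dihedral, so $G$ is symmetric, which is impossible. If $j=4$, then $d$ maps to a generator of $C_4$, and one of $x$ and $y$ maps to the identity. Being a $2$-element, it is already trivial in $G/N$. Then $G/N$ is cyclic, a contradiction. Thus $8$ divides $j$.

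\medskip
Theorem \ref{t2} follows from Claims 1, 3 and 4, Proposition \ref{exist} and \eqref{lower}. \qed

\section{A correlation estimate}\label{s5}

Take any packets as in Subsection \ref{graphs}, and let $\mathcal K$ be the set of products of one label from each packet.

\begin{prop}\label{corr}
Let $X^{0.02}\leqslant M\leqslant X$. Let $\alpha$ and $\alpha'$ be the restrictions of $\mu_W$ to two arithmetic progressions in $[M,2M)$ of difference at most $L^C$. Let $\mathcal V\subset[X^{0.02},X]$ be a set of integers divisible by no label, and put $F=\alpha*1_{\mathcal V}$ and $G=\alpha'*1_{\mathcal V}$. Then, uniformly in these data and in $0<|k|\leqslant L^C$,
\begin{equation}\label{correq}
\sum_{\beta,\beta'\in\mathcal K}\ \sum_{\beta'w'-\beta w=k}\frac{F(w)G(w')}{\beta w}\ll L^{-A}.
\end{equation}
\end{prop}

The functions $F$ and $G$ vanish on multiples of labels. They are bounded by $\tau$, and also by $W^{O(1)}$, since an integer up to $X^3$ has $O(\sqrt L)$ prime factors above $W$. We begin with two lemmas.

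\subsection{Kernels for arbitrary packets}
Let $I$ be a non-empty set of non-last big slots, with at most $m_0$ in each packet. Let $\Omega_I$ be the probability space of tuples $\mathbf q$ of labels indexed by $I$, and let $[\mathbf q]$ be the product of the entries. Then $\exp(L^{0.3})\leqslant[\mathbf q]\leqslant W$ and
$$\PP([\mathbf q]=n)\leqslant (m_0!)^{|\mathcal B|}/n\leqslant L^{C_0}/n,$$
where $C_0$ depends only on $m_0$. For two such sets, let $\mathbf M_\theta:L^2(\Omega_I)\to L^2(\Omega_{I'})$ be the operator with kernel $\e(\theta[\mathbf q][\mathbf q'])$. It is a sum of at most $L^2$ {\it blocks}, defined by dyadic conditions $[\mathbf q]\sim Y$, $[\mathbf q']\sim Y'$. For $Q=L^{O(1)}$, the estimate (E3) shows that
\begin{equation}\label{minor}
\text{a block for which $\theta$ is not major has norm } O(L^{C_0+1}Q^{-1/2}).
\end{equation}

\begin{lemm}\label{kernel}
Given $m_0$ and $B$, there is $C_2$ with the following property. For each $I$ there are at most $L^{C_2}$ test functions $v:\Omega_I\to\{0,1\}$, each supported in a dyadic range of $[\mathbf q]$, and an operator $P_I$ with kernel
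$$P_I(\mathbf q,\mathbf q')=\sum_{v,v'}c_{v,v'}\,v(\mathbf q)v'(\mathbf q'),\qquad |c_{v,v'}|\leqslant L^{C_2},$$
such that $\|\mathbf M_\theta-P_{I'}\mathbf M_\theta P_I\|\leqslant L^{-B}$ for all $I,I'$ and all $\theta\in\mathbb R$.
\end{lemm}

\begin{proof}
Let $Q$ be an integer of size a large fixed power of $L$. Cut each dyadic interval into $Q^2$ equal cells. The test functions are the indicators that $[\mathbf q]$ lies in a given cell and in a given residue class of modulus at most $Q$. There are at most $N=LQ^4$ of them.

Let $U$ be the map $(c_v)\mapsto\sum c_vv$ from $\ell^2$ to $L^2(\Omega_I)$. Put $\varepsilon=(N^2Q)^{-2}$ and
$$P_I=U(U^*U+\varepsilon)^{-1}U^*.$$
The kernel has the required form, with $|c_{v,v'}|\leqslant1/\varepsilon$. Moreover $\|P_I\|\leqslant1$, and $(1-P_I)U=\varepsilon U(U^*U+\varepsilon)^{-1}$ has norm at most $\sqrt\varepsilon$. Thus $\|v-P_Iv\|\leqslant\sqrt\varepsilon$ for each test function $v$.

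Consider a block for which $\theta$ is major, with denominator $h\leqslant Q$. Its kernel is constant up to $O(1/Q)$ once the cells and the classes modulo $h$ of $[\mathbf q]$ and $[\mathbf q']$ are fixed. Up to this error, the block is a sum of at most $N^2$ terms $v'\otimes v$ with coefficients of modulus one. So composing it with $P_{I'}$ and $P_I$ changes it by $O(N^2\sqrt\varepsilon+1/Q)=O(1/Q)$ in norm.

Every other block satisfies the bound \eqref{minor} both before and after composition. The total error is $O(L^{C_0+3}Q^{-1/2})$, which is at most $L^{-B}$ for a suitable $Q$.
\end{proof}

\subsection{Major arcs}
The proof of the next lemma follows Matom\"aki and Radziwi\l\l\ \cite{MR}. Put $H=\exp(L^{0.3})$ and $\widehat f(\theta)=\sum_zf(z)\e(\theta z)$.

\begin{lemm}\label{major}
Let $\alpha$ be as in Proposition \ref{corr}. Let $\gamma$ be the indicator of a set of small labels $p\sim P$. Let $\delta$ be bounded by $L^C$ and supported on $n\sim N$, where $X^{0.01}\leqslant N\leqslant X^{3/2}$. Put $Z=PMN$ and $f(z)=(\gamma*\alpha*\delta)(z)/z$. Then, for every fraction $j/h$ with $h\leqslant L^C$,
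$$\int_{|\theta-j/h|\leqslant 1/(2H)}|\widehat f(\theta)|^2d\theta\ll L^{-A}/Z .$$
\end{lemm}

\begin{proof}
Splitting the three factors into residue classes modulo $h$, we may assume that $j=0$. Note that $f$ is supported in $[Z,8Z)$ and $\|f\|_2^2\ll L^{O(1)}/Z$. Write
$$\mathcal D(t)=\sum_z f(z)z^{it}=\mathcal D_\gamma(t)\mathcal D_\alpha(t)\mathcal D_\delta(t),$$
where $\mathcal D_\gamma(t)=\sum\gamma(p)p^{-1+it}$, and similarly for $\alpha$ and $\delta$. With $\eta=\sqrt H/Z$, we claim that
\begin{equation}\label{mean}
\int_{-Y}^Y|\mathcal D(t)|^2dt\ll L^{-A}(1+\eta Y)\qquad(Y\geqslant1).
\end{equation}

For $Y\geqslant Z$ this follows from (E4). Let $Y\leqslant Z$ and fix a large $B$. The points where $|\mathcal D_\gamma|\leqslant L^{-B}$ contribute $\ll L^{O(1)-2B}(1+YP/Z)$, by (E4) applied to $\mathcal D_\alpha\mathcal D_\delta$. This suffices, since $P\leqslant\sqrt H$.

Let $\mathcal T$ be a $1$-separated set of the remaining points, and put $\ell=\lceil\log Z/\log P\rceil\ll L^{0.9}$. The polynomial $\mathcal D_\gamma^\ell$ has length at most $(2P)^\ell$, and the squares of its coefficients have sum at most $\ell!P^{-\ell}$. So (E4) gives $|\mathcal T|\ll L^{2B\ell+1}2^\ell \ell!=X^{o(1)}$. By (E5), the integral of $|\mathcal D_\delta|^2$ over the remaining points is $L^{O(1)}$. As $\mathcal D_\gamma$ is bounded, (E2) now proves \eqref{mean}.

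Put $\Phi(y)=\sum_{y<z\leqslant ye^\eta}f(z)$. Plancherel's theorem and \eqref{mean} give
$$\int_0^\infty|\Phi(y)|^2\frac{dy}y\ll\int_{\mathbb R}|\mathcal D(t)|^2\min(\eta^2,t^{-2})\,dt\ll\eta^2L^{-A}.$$
The sum $\sum_{y<z\leqslant y+H}f(z)$ differs from $\eta^{-1}\int_y^{y+H}\Phi(v)\,dv/v$ by at most the sum of $|f|$ over two intervals of length $O(\sqrt H)$, starting at $y$ and at $y+H$. By the Cauchy--Schwarz inequality,
$$\int_{\mathbb R}\Big|\sum_{y<z\leqslant y+H}f(z)\Big|^2dy\ll \frac{H^2L^{-A}}Z+H\|f\|_2^2\ll\frac{H^2L^{-A}}Z .$$
Gallagher's lemma completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{corr}}
Put $E=A+7$ and let $E'$ be given by the transference theorem. We shall choose $m_0$, $B$, $C_1$ and $J$, in this order.

\medskip
{\bf Step 1: the patterns.} Split $\mathcal B$ into sets $\mathcal B_1$ and $\mathcal B_2$, each with at least $c_0T/3$ elements. Let $I_1$ and $I_2$ consist of the first $m_0$ slots of the packets in $\mathcal B_1$ and $\mathcal B_2$, respectively. The {\it principal} pattern has $\mathcal C=\emptyset$ and $K=1$. For all non-empty $I\subset I_1$ and $I'\subset I_2$ we add a {\it comparison} pattern, with $\mathcal C=I\cup I'$ and
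$$K=-(-1)^{|I|+|I'|}P_{I'}(\mathbf p_{I'},\mathbf q_{I'})\,P_I(\mathbf q_I,\mathbf p'_I).$$
Then $\sum\sup|K|\leqslant L^{C_1}$, with $C_1$ depending on $m_0$ and $B$ but not on $J$.

Let $\phi$ and $\psi$ be unit vectors of the ideal space which are invariant under symmetrization. Let $\tilde\phi$ and $\tilde\psi$ be their averages over the last slots, and write $\E_I$ for averaging over the slots in $I$. The principal pattern contributes $\E[\overline{\tilde\phi}\,\e(\theta D_{\mathcal B})\tilde\psi]$ to $\langle\phi,\mathbf T_\theta\psi\rangle$. We have
\begin{equation}\label{incl}
\tilde\phi=\sum_{\emptyset\neq I\subset I_1}(-1)^{|I|+1}\E_I\tilde\phi+\prod_{\sigma\in I_1}(1-\E_\sigma)\tilde\phi .
\end{equation}

To bound the last term, choose one of the slots $1,\dots,m_0,J+1$ in each packet of $\mathcal B_1$. Apply $\E_\sigma$ to the chosen slot and $1-\E_\sigma$ to the other $m_0$. This gives $(m_0+1)^{|\mathcal B_1|}$ mutually orthogonal projections, and by symmetry the images of $\phi$ all have the same norm. So the last term of \eqref{incl} has norm at most $(m_0+1)^{-c_0T/6}$. The same applies to $\tilde\psi$ and $I_2$.

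Up to these errors, the principal pattern contributes
$$\sum_{I,I'}(-1)^{|I|+|I'|}\,\E_{\mathbf w}\big\langle \E_I\tilde\phi,\ \mathbf M_{\theta[\mathbf w]}\E_{I'}\tilde\psi\big\rangle_{L^2(\Omega_{I'})},$$
where $\mathbf w$ is the tuple of labels in the non-last big slots outside $I\cup I'$. The comparison patterns contribute the negative of this expression, with $P_{I'}\mathbf M_{\theta[\mathbf w]}P_I$ in place of $\mathbf M_{\theta[\mathbf w]}$. By Lemma \ref{kernel},
$$\|\mathbf T_\theta\|\ll(m_0+1)^{-c_0T/6}+2^{m_0T}L^{-B}.$$
Choose $m_0$ and then $B$ so that $\|\mathbf T_\theta\|\leqslant L^{-E'}$ for all $\theta$. Finally, choose $J\geqslant m_0$ so that the transference theorem applies.

\medskip
{\bf Step 2: a small pairing.} Call $n\geqslant1$ {\it exact} if it is the product of $J+1$ distinct labels from each packet and an integer $n_*$ divisible by no label. Define functions on states by
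$$f_1(n,\mathbf p)=F(n_*)/n,\qquad f_2(n,\mathbf p)=G(n_*)$$
if $n$ is exact, and by zero otherwise. They are supported in $X^{0.04}\leqslant n\leqslant X^3$. We claim that
\begin{equation}\label{pair}
\langle f_1,\mathbf Af_2\rangle\ll L^{4-E}.
\end{equation}

Let $f$ be the restriction of $Zf_1$ to $n\sim Z$. Summing first over $n$ for each list, we obtain
$$\|f\|^2\leqslant\prod_iV_i^{-J-1}\sum_{\mathbf p}\ \sum_{w<2Z/[\mathbf p]}\tau(w)^2\ll ZL^3 .$$
The same bound holds for the restriction of $f_2$ to $[Z/2,3Z]$.

Cut $[Z,2Z)$ into intervals $\mathcal I_j$ of length $\asymp W$, and let $f^{(j)}$ be the corresponding pieces of $f$. Since $|kD|\leqslant W$, the vectors $\mathbf A^*f^{(j)}$ have supports of bounded overlap. The spectral theorem and H\"older's inequality give
$$\|\mathbf A^*f^{(j)}\|^2\leqslant\|f^{(j)}\|^{2-2/R}\,\langle f^{(j)},(\mathbf A\mathbf A^*)^Rf^{(j)}\rangle^{1/R}.$$
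The vector $f^{(j)}$ is a combination of $O(W)$ vectors $\mathbf 1_n$ with coefficients bounded by $W^{O(1)}$. So the last inner product is at most $W^{O(1)}\sum_{n\in\mathcal I_j}\langle\mathbf 1_n,(\mathbf A\mathbf A^*)^R\mathbf 1_n\rangle$. Summing over $j$ with H\"older's inequality and applying the transference theorem, we find
$$\|\mathbf A^*f\|^2\ll(ZL^3)^{1-1/R}\big(W^{O(1)}ZL^{-2ER}\big)^{1/R}\ll ZL^{3-2E}.$$
Each of the $O(L)$ dyadic ranges thus contributes $O(L^{3-E})$, which proves \eqref{pair}.

\medskip
{\bf Step 3: the principal term.} Symmetrization fixes $f_1$ and $f_2$, and $\omega'$ vanishes on exact integers. For the principal pattern we have $n=D\beta w$ and $n+kD=D\beta'w'$, with $\beta,\beta'\in\mathcal K$. The factor $D^{-1}\prod_iV_i^{-J}$ is the probability of the tuple of shared labels. So this pattern contributes $\prod_iV_i^{-2}$ times the sum \eqref{correq}, with each term weighted by the probability that $D$ is squarefree and coprime to $\beta\beta'$.

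That probability is $1-O(T\exp(-L^{0.1}))$. The sum of the absolute values of the terms of \eqref{correq} is $O(L^4)$, and $\prod_iV_i^2\leqslant L^3$. In view of \eqref{pair}, it remains to show that the comparison patterns contribute less than any fixed power of $L^{-1}$.

\medskip
{\bf Step 4: the comparison terms.} Fix a comparison pattern and the shared labels, with product $D_0$. As in Step 3, the sum over the shared labels is an average of total mass at most one. Write $n=D_0z$, so that the target is $D_0(z+k[\mathbf q])$. Expand $K$ into $L^{O(1)}$ products of four test functions, with coefficients $L^{O(1)}$. Apart from the omission of the terms in which a free label occurs in a list, each product gives a sum
\begin{equation}\label{comp}
\E_{\mathbf q}\,v(\mathbf q_I)v'(\mathbf q_{I'})\sum_z\frac{F_1(z)}z\,G_1(z+k[\mathbf q]).
\end{equation}
Here $F_1$ and $G_1$ are the convolutions of $F$ and $G$ with weighted counts of the fillings of the unshared slots by distinct labels not dividing $D_0$. An integer arises from at most $((m_0+1)!)^{|\mathcal B|}$ fillings, so $|F_1|,|G_1|\leqslant L^{O(1)}\tau$.

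The omitted terms are negligible. Indeed, some free label divides $D_0$ with probability $O(T^2/H)$. For fixed $\mathbf q$, a free label occurring in an unshared slot of either list divides $z$. By the Cauchy--Schwarz inequality, such $z$ contribute at most $L^{O(1)}H^{-1/2}$.

A small packet has exactly one unshared slot, and $K$ does not depend on its label. Hence $F_1=\gamma*\alpha*\delta$. Here $\gamma$ is the indicator of the labels of one small packet which do not divide $D_0$, and $\delta$ is bounded by $L^{O(1)}$ and supported in $[X^{0.02},X^{3/2}]$. After a dyadic decomposition we may replace $F_1(z)/z$ by a function $f$ as in Lemma \ref{major}, and restrict $G_1$ to $[Z/2,9Z]$. Then \eqref{comp} becomes
$$\int_0^1\widehat f(\theta)\,\widehat{G_1}(-\theta)\,\langle v',\mathbf M_{k\theta}v\rangle\,d\theta,$$
where $\|f\|_2^2\leqslant L^{O(1)}/Z$ and $\|G_1\|_2^2\leqslant L^{O(1)}Z$.

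Apply \eqref{minor} with a new value of $Q$, an arbitrarily large fixed power of $L$. By Parseval's identity, the points for which $k\theta$ is not major contribute $L^{O(1)}Q^{-1/2}$, where the exponent $O(1)$ does not depend on $Q$. Since $YY'\gg H^2$, the other points lie within $1/(2H)$ of a fraction with denominator at most $|k|Q$. There $|\langle v',\mathbf M_{k\theta}v\rangle|\leqslant1$, and Lemma \ref{major} with the Cauchy--Schwarz inequality saves any fixed power of $L$. This proves Proposition \ref{corr}. \qed

\section{Proof of Theorems \ref{t3} and \ref{t1}}\label{s6}

Fix $\kappa\in[0.9,1)$. Implied constants may depend on $a,b,c,r$ and $\kappa$. By Mertens' theorem in progressions, we can form packets as in Subsection \ref{graphs} from primes congruent to $b$ modulo $r^2$, with $c_0$ depending on $r$. Put $\lambda_j=(1-\kappa)\kappa^{j-1}L$ and define the {\it bands}
$$\mathcal Q_j=\{q \text{ prime}:\ q\equiv b\bmod r,\ q\text{ is not a label},\ \lambda_{j+1}<\log q\leqslant\lambda_j\}\qquad(1\leqslant j\leqslant j_0).$$
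We choose $j_0=O(T)$ so that $10T\leqslant\lambda_{j_0+1}\ll T$ and $\varphi(r)$ divides $j_0+s$. Each band satisfies $\sum_{q\in\mathcal Q_j}1/q\asymp1$.

Choose one prime from each packet and from each band, independently, with probabilities proportional to the reciprocals. Let
$$u=\beta q_1\cdots q_{j_0}\qquad(\beta\in\mathcal K,\ q_j\in\mathcal Q_j)$$
be their product. The prime factors of $u$ are distinct, exceed $L^{10}$ and are congruent to $b$ modulo $r$. Moreover $u\equiv1\bmod r$, so $cu+a$ is coprime to $acr$. We have $X^\kappa L^{-O(1)}\leqslant q_1\cdots q_{j_0}\leqslant X$ and $X^\kappa\leqslant u\leqslant X^{1+o(1)}$. For each possible value $u_0$,
\begin{equation}\label{mass}
\PP(u=u_0)=\varpi/u_0,\quad\text{where $\varpi\leqslant L^{O(1)}$ does not depend on $u_0$.}
\end{equation}

\medskip
{\bf Claim 5.} If $w=1$ or $w=\log u$, then
$$\sum_{\substack{d\leqslant X^{0.2}\\ (d,acr)=1}}\Big|\E\big[w\,1_{d\mid cu+a}\big]-\frac{\E w}{\varphi(d)}\Big|\ll L^{-7}.$$

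Expand the congruence in characters modulo $d$. Any given prime divides $u$ with probability $O(L^{-10})$, so $\PP((u,d)>1)\ll L^{-9}$. The principal characters thus give the main terms, with an admissible error. Reducing the others to primitive characters, it suffices to prove that, uniformly in $h\leqslant X$,
$$\sum_{\substack{1<f\leqslant X^{0.2}\\ (f,r)=1}}\frac1{\varphi(f)}\sum_{\substack{\chi\bmod f\\ \text{primitive}}}\big|\E\big[w\,\chi(u)1_{(u,h)=1}\big]\big|\ll L^{-9}.$$

Write $\log u$ as the sum of the logarithms of its $O(T)$ prime factors. Each expectation then factors over the packets and bands. Fix a large $B$. If $f\leqslant L^B$, the factor belonging to $q_1$ is smaller than any fixed power of $L^{-1}$. This follows from the Siegel--Walfisz theorem, because $(f,r)=1$ and $\mathcal Q_1$ lies above all the labels.

For larger $f$, choose two disjoint sets of boundedly many bands, each giving a product which is always at least $X^{0.21}$. The two corresponding factors have the form $\sum a_n\chi(n)$, with $a_n\ll L/n$ and $X^{0.21}\leqslant n\leqslant X$. By the Cauchy--Schwarz inequality and the large sieve, the range $f\sim Y$ contributes at most $L^{O(1)}(Y^{-1}+YX^{-0.21})$. This is admissible if $B$ is large enough.

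\medskip
{\bf Claim 6.} Let $X^{0.02}\leqslant M\leqslant X^{0.86}$, let $\mathcal I\subset[M,2M)$ be an interval, and let $|\xi(n)|\leqslant\tau(n)$. Then
$$\sum_{m\in\mathcal I}\sum_n\mu_W(m)\xi(n)\,\PP(cu+a=mn)\ll L^{-A}.$$

Fix a large $B$. We first extract from $u$ a divisor slightly smaller than $M$. Start with $\rho_1=\log(ML^{-B})$. If $\rho_j\geqslant\lambda_j$, select $q_j$ and put $\rho_{j+1}=\rho_j-\log q_j$. Otherwise put $\rho_{j+1}=\rho_j$. By induction,
$$0\leqslant\rho_j\leqslant\lambda_{j+1}/(1-\kappa).$$
Indeed, $\rho_1\leqslant\kappa L$. A selection subtracts more than $\lambda_{j+1}$ and at most $\lambda_j$. If there is no selection, then $\rho_{j+1}<\lambda_j\leqslant\lambda_{j+2}/(1-\kappa)$. So the product $v$ of the selected primes satisfies $ML^{-B-O(1)}\leqslant v\leqslant ML^{-B}$.

Whether a given set of bands is the selected one depends only on the primes drawn from those bands. For each of the $2^{j_0}=L^{O(1)}$ sets we can therefore write $u=vh$, where $v$ and $h$ vary independently. Here $h$ ranges over $\mathcal H=\mathcal K\cdot\mathcal V$, and $\mathcal V$ is the set of products of one prime from each unselected band. If the set occurs at all, then $\mathcal V\subset[X^{0.02},X]$.

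By \eqref{mass}, we may replace $\PP(u=vh)$ by $c\varpi/(mn)$, with a negligible error. Restrict to a dyadic range $v\sim Y$, and put
$$\Theta(v,n)=\sum_{\substack{m\in\mathcal I,\ h\in\mathcal H\\ mn=cvh+a}}\frac{\mu_W(m)}m,\qquad
\Sigma=Y\sum_{\substack{v\sim Y\\ (v,a)=1}}\ \sum_{n}\frac{\Theta(v,n)^2}n,$$
where $v$ now runs over all integers with the stated properties. Only $n\leqslant X^2$ can occur. By the Cauchy--Schwarz inequality, the sum in the claim is at most $L^{O(1)}\max\Sigma^{1/2}$, with an exponent independent of $B$. It thus suffices to prove that $\Sigma\ll L^{1-B}$.

Expand the square. Since $(a,cv)=1$, every solution has $(n,cv)=1$. For given $v$ and $n$, the variable $m$ then lies in one class modulo $cv$ and takes $O(M/Y)$ values. It follows that each $v$ contributes $O(L/Y)$ to $\Sigma$, even if all terms are taken in absolute value. It also follows that the diagonal contributes $O(LY/M)=O(L^{1-B})$.

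Two different solutions $(m,h)$ and $(m',h')$ with the same $v$ and $n$ satisfy
\begin{equation}\label{det}
m'-m=cvk,\qquad h'-h=nk,\qquad mh'-m'h=ka
\end{equation}
for some integer $k$ with $0<|k|\leqslant M/Y\leqslant L^{B+O(1)}$. For $a=\pm1$ this is the determinant identity of \cite{O1,LZ}.

Conversely, suppose that $m$ is rough and that the first and third equations in \eqref{det} hold. Then $m(h'-h)=k(cvh+a)$ and $(m,k)=1$. So $n=(h'-h)/k$ is a positive integer, with $mn=cvh+a$ and $m'n=cvh'+a$. The weight of this pair of solutions is
$$\frac Y{mm'n}=\frac Y{cv}\cdot\frac1{m'h}\,\big(1+O(X^{-0.02})\big).$$

For each $k$, cut $\mathcal I$ into intervals of length $YL^{-B-1}$, the last one possibly shorter, and then into classes modulo $c|ka|$. Let $m$ and $m'$ run through two of the resulting progressions. Then $v=(m'-m)/(ck)$ is either always or never an integer coprime to $a$, and it varies by $O(YL^{-B-1})$. Discard the pairs of progressions on which the truth of $v\sim Y$ is not constant. On each remaining pair, replace $Y/(cv)$ by a constant. By the bound for individual $v$, the total error is $O(L^{-B})$.

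Each remaining pair gives a bounded multiple of a sum \eqref{correq} with shift $ka$, where $\beta w=m'h$ and $\beta'w'=mh'$. The number of these sums is bounded by a fixed power of $L$. Proposition \ref{corr} shows that their total is $O(L^{-B})$, and the claim follows.

\medskip
{\bf Claim 7.} As $X\to\infty$,
$$\E\,\Lambda(cu+a)\longrightarrow\mathfrak S=\prod_{p\mid acr}\frac p{p-1}\prod_{p\nmid acr}\Big(1-\frac1{(p-1)^2}\Big)>0.$$

The product is positive because $r$ is even. Put $U=X^{0.05}$ and $V=X^{0.15}$. For $N=cu+a$, Vaughan's identity reads
$$\Lambda(N)=\sum_{\substack{d\mid N\\ d\leqslant U}}\mu(d)\log\frac Nd-\sum_{\substack{dl\mid N\\ d\leqslant U,\ l\leqslant V}}\mu(d)\Lambda(l)+\sum_{\substack{dl\mid N\\ d>U,\ l>V}}\mu(d)\Lambda(l).$$
By Claim 5, the expectation of the first two terms is
$$\E[\log cu]\sum_{d\leqslant U}\frac{\mu(d)}{\varphi(d)}-\sum_{d\leqslant U}\frac{\mu(d)\log d}{\varphi(d)}-\sum_{l\leqslant V}\Lambda(l)\sum_{d\leqslant U}\frac{\mu(d)}{\varphi(dl)}+o(1),$$
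where $d$ and $l$ are coprime to $acr$. The first two sums over $d$ are $O(L^{-A})$ and $-\mathfrak S+o(1)$; see \cite[Lemma 2.1]{GY}. If $l$ is a power of the prime $p$, the third equals $(S(U)-p^{-1}S(U/p))/\varphi(l)$, where $S(y)$ is the sum of $\mu(d)/\varphi(d)$ over $d\leqslant y$ coprime to $acrp$. This is $O(L^{-A}/\varphi(l))$ by the same lemma, using the trivial bound for $S(U/p)$ if $p>\sqrt U$. So the first two terms give $\mathfrak S+o(1)$.

In the last term of Vaughan's identity, \eqref{mass} shows that any set of values of $d$ contributes at most $L^{O(1)}\sum1/d$. Write $d=d_1m$, with $d_1$ smooth and $m$ rough. By (E1), we may discard the terms with $d_1>\sqrt U$. Cut the range of $m$ into intervals $[M,M(1+L^{-B}))$, and replace the condition $d_1m>U$ by $d_1M>U$. This affects only $U<d\leqslant U(1+L^{-B})$, so it costs $o(1)$ for a large fixed $B$.

In the remaining terms $\sqrt U<M\leqslant X^{0.85+o(1)}$, and the coefficient of $n=N/m$ is $O(L\tau(n))$. By Claim 6 their total is $o(1)$. This proves the claim.

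\medskip
By \eqref{mass}, proper prime powers contribute $o(1)$ in Claim 7, and each prime contributes at most $L^{O(1)}X^{-\kappa}$. Hence $cu+a$ takes at least $X^\kappa L^{-O(1)}$ prime values, all of them at most $X^{1+o(1)}$. Since $\kappa$ can be taken arbitrarily close to $1$, Theorem \ref{t3} follows.

Finally, take $a=-1$, $b=3$ and $c=r=4$. Each resulting prime $p=4u-1$ is congruent to $3$ modulo $4$, and $p+1$ has no prime factor congruent to $1$ modulo $4$. For $p\geqslant29$, Theorem \ref{t2} gives $M(g)=4g-4$ with $g=2p+1$. This proves Theorem \ref{t1}. \qed

\section{The case $(g-1)/2$ composite}\label{s7}

We finish by showing that the primes used above cannot be avoided.

\begin{prop}
Let $g=2n+1\geqslant3$ and suppose that $M(g)=4g-4$. Then, for every divisor $n_0$ of $n$, the number $n_0+1$ has no prime factor congruent to $1$ modulo $4$. In particular, $n$ is squarefree.
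\end{prop}

\begin{proof}
Suppose that a prime $q_0\equiv1\bmod4$ divides $n_0+1$. Let $G_0=\Delta/\Gamma_0$ be the group \eqref{group} constructed in Proposition \ref{exist}(2) for genus $2n_0+1$.

As $l$ is even, $\Delta$ maps onto the infinite dihedral group, with $\tilde d$ and $\tilde x$ going to the two generating reflections. The character $\tilde d,\tilde x\mapsto-1$ factors through $G_0$. So $\Gamma_0$ maps onto an infinite cyclic group of translations. Let $\Gamma\leqslant\Gamma_0$ be the preimage of its subgroup of index $n/n_0$.

Then $\Gamma$ is normal in $\Delta$, and $G=\Delta/\Gamma$ is a $(2,l)$-group acting in genus $2n+1$. The element $d$ inverts $\Gamma_0/\Gamma$. Hence, on the chief factors of $G$ of order $q_0$, it acts by $\rho$ or by $-1$, and $\rho$ does occur. Since $\rho^{-1}$ does not occur, $G$ is not symmetric. Lemma \ref{crit} gives $M(g)\geqslant8n+8n/n_0>4g-4$, a contradiction.

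For the last assertion, note that for every prime $p$ the number $p^2+1$ has a prime factor congruent to $1$ modulo $4$.
\end{proof}

Together with Theorem \ref{t2}, this shows that \eqref{lower} is sharp infinitely often if and only if there are infinitely many primes $p$ such that $p+1$ has no prime factor congruent to $1$ modulo $4$.

\end{document}
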